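\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bo}{{\mathbf 0}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ovl}{\overline}
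\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Half Potentials for Kac-Moody Algebras]
{Half Potentials, Demazure Crystals and Connectedness of Cellular Crystals
for Arbitrary Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any element $w$ of the Weyl group of any Kac-Moody algebra, symmetrizable
or not, we define a half potential with one summand for each element covered
by $w$ in the Bruhat order. We show that its tropicalization cuts out the
Langlands dual Demazure crystal $B_w(\infty)$ and that no summand can be
omitted. We also express the defining inequalities and the functions
$\vep_j^*$ by trails, without the ``no false trails'' hypothesis of Joseph.
Finally, we show that the cellular crystal of a reduced word of length $k$
is connected for every generalized Cartan matrix, and we join any two of its
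elements by an explicit path along at most $2k-1$ strings.
\end{abstract}

\maketitle

\section{Introduction}

Geometric crystals, due to Berenstein and Kazhdan (\cite{BK1}) and carried
over to Kac-Moody groups by Nakashima (\cite{N1}), are birational models of
Kashiwara's crystals. Tropicalization turns a positive geometric crystal for
$\g$ into a crystal for the Langlands dual $\g^\vee$ whose underlying set is
a whole lattice. The crystals of representations are then singled out by one
inequality $\widetilde\Phi\geq0$, where $\Phi$ is a rational function called
a potential (\cite{BK2}).

For a finite-dimensional simple Lie algebra $\g$, Kanakubo and Nakashima
proved two theorems in this direction. The first says that the half potential
\[
\Phi^{(+)}=\sum_{j}
\frac{\Delta_{w_0\Lm_j,s_j\Lm_j}}{\Delta_{w_0\Lm_j,\Lm_j}}
\]
on the cell of the longest element $w_0$ cuts out the crystal $B(\infty)$
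(\cite[Theorems 5.11 and 6.13]{KN}). The second says that the cellular crystal
$B_\bi=B_{i_1}\ot\cdots\ot B_{i_k}$ of a reduced word $\bi=i_1\cdots i_k$ is
connected (\cite[Theorem 8.7]{KN}). It was deduced from the first by
examining $\Phi^{(+)}$ type by type.

Kashiwara and Nakashima (\cite{KaN}) have since extended the second theorem to
symmetrizable Kac-Moody algebras, using localized categories of modules over
quiver Hecke algebras. Less is known about explicit inequalities for
$B(\infty)$. In finite type they are given by the trails of Berenstein and
Zelevinsky (\cite{BZ}), and the Demazure crystals are faces of the resulting
string cones (see \cite{Li,BF}). In infinite type, the polyhedral realization
of Nakashima and Zelevinsky (\cite{NZ}) needs a positivity assumption which
can fail. For adapted sequences Kanakubo (\cite{Ka}) has conjectured a
description by monomial crystals, and proved it in classical finite type,
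classical affine type and rank two. For arbitrary Kac-Moody algebras, Joseph
(\cite{J2}) described $B(\infty)$ and the functions $\vep_j^*$ by trails,
assuming the conjectural absence of ``false trails''. As he points out, the
finite type argument moves a prescribed letter to the end of a word by braid
moves, and this is impossible in infinite type.

In this paper we extend both theorems of \cite{KN} to an arbitrary generalized
Cartan matrix and an arbitrary Weyl group element $w$. First, we define
\[
\Phi_w=\sum_{v\lessdot w}\chi_{v,w},
\]
where $v$ runs over the elements covered by $w$ in the Bruhat order and
$\chi_{v,w}$ is a ratio of two generalized minors. No reduced word enters this
definition. For every reduced word $\bi$ of $w$, we shall prove that the image
of the Demazure crystal under the Kashiwara embedding is
\[
\Psi_\bi(B_w(\infty))
=u_\infty\ot\{x\in B_\bi\mid\widetilde\Phi_{w,\bi}(x)\geq0\},
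\]
and that every summand $\chi_{v,w}$ is needed (Theorem \ref{main1}).
For $w=w_0$ we recover the first theorem of \cite{KN}.

Next, we shall write these inequalities, and the functions $\vep_j^*$, in terms
of trails (Theorem \ref{main2}). This gives a polyhedral realization of
$B(\infty)$ for every sequence of indices (Corollary \ref{allwords}), with
neither the assumption of \cite{NZ} nor that of \cite{J2}. We do not prove the
absence of false trails itself, which would also give a combinatorial list of
all trails.

Finally, we shall show that any $x,y\in B_\bi$ satisfy
\[
y=\tf_{i_1}^{\,b_1}\cdots\tf_{i_k}^{\,b_k}\,
\te_{i_k}^{\,a_k}\cdots\te_{i_1}^{\,a_1}x
\]
with explicit exponents $a_l,b_l\geq0$ (Theorem \ref{main3}). This removes the
symmetrizability hypothesis from the connectedness theorem of \cite{KaN}, and
the number of strings used does not depend on $x$, $y$ or $\g$. The proof needs
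only the tensor product rule.

All three results come from one piecewise-linear map
$\pi\colon B_{i_1\cdots i_k}\to B_{i_2\cdots i_k}$. Iterating $\pi$ gives a
membership test for $B_w(\infty)$, of the same kind as Littelmann's test for
adapted strings (\cite{Li}). We lift $\pi$ by the unipotent action of
\cite{BK1,N1}, which produces a version of the twist map of \cite{BFZ,BZ}.
The functions in the test then become tropicalized minors, and a sign argument
shows that only those attached to Bruhat covers matter. The idea of translating
by a lattice which commutes with the Kashiwara operators is taken from
\cite[Sect.8]{KN}. Superpotentials for Schubert varieties have also been
constructed in mirror symmetry, by Rietsch and Williams (\cite{RW}) for
Grassmannians and more generally by Li, Rietsch and Yang (\cite{LRY}).
We do not use them, and we have not compared them with $\Phi_w$.

The paper is arranged as follows. Sect.2 fixes the notation for roots, modules
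and minors. In Sect.3 we introduce $\pi$ and relate it to Demazure crystals, and
in Sect.4 we construct its geometric lifting. Sect.5 contains the definition of
$\Phi_w$ and the first main theorem. Trails are treated in Sect.6.
Connectedness is proved in Sect.7, which can be read directly after
Sect.\ref{sub-pi}.

\section{Preliminaries and Notation}

For the standard facts in this section, see \cite{Kac,Ku}. None of them requires
symmetrizability.

\subsection{Roots and reduced words}

Let $A=(\ba_{ij})_{i,j\in I}$ be a generalized Cartan matrix. Fix mutually dual
lattices $P$ and $P^*$, linearly independent simple roots $\al_i\in P$, simple
coroots $h_i\in P^*$ and fundamental weights $\Lm_i\in P$, with
$\lan h_i,\al_j\ran=\ba_{ij}$ and $\lan h_i,\Lm_j\ran=\delta_{ij}$.
The set $P_+$ of dominant weights generates $P$ as a group. We call $\mu\in P^*$
\emph{strictly dominant} if $\lan\mu,\al_i\ran>0$ for all $i$. Such $\mu$ exist,
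since the $\al_i$ are independent. Let $\g$ be the Kac-Moody algebra over $\Q$
and $W=\lan s_i\mid i\in I\ran$ its Weyl group. We write $[a]_+=\max(a,0)$.

For a word $\bi=i_1\cdots i_k$ set
\[
w_{\leq l}=s_{i_1}\cdots s_{i_l},\qquad \beta_l=w_{\leq l-1}(\al_{i_l}).
\]
Suppose that $\bi$ is a reduced word of $w$. Then $\beta_1,\dots,\beta_k$ are
pairwise non-proportional positive roots, and each $w^{-1}\beta_l$ is negative.
Deleting the $l$-th letter of $\bi$ gives a word for $s_{\beta_l}w$. Put
\[
R(\bi)=\{l\mid \text{the word $\bi$ with its $l$-th letter deleted is reduced}\}.
\]
The map $l\mapsto s_{\beta_l}w$ is a bijection from $R(\bi)$ to
$\{v\mid v\lessdot w\}$. The next lemma is known in the theory of Coxeter groups
(cf.\ \cite{D}), and we include a proof.

\begin{lem}\label{extreme}
Let $l\in R(\bi)$. If $\sum_{m\ne l}r_m\beta_m\in\R\beta_l$ with all $r_m\geq0$,
then all $r_m$ vanish.
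\end{lem}

\begin{proof}
Put $v=s_{\beta_l}w$. The roots attached to the shortened word, which is a
reduced word of $v$, are $\beta'_m=\beta_m$ for $m<l$ and
$\beta'_m=s_{\beta_l}\beta_m$ for $m>l$. Since $\beta'_m-\beta_m\in\Z\beta_l$, we
have $\sum r_m\beta'_m=r\beta_l$ for some $r\in\R$. If some $r_m$ is positive,
then $r>0$, because all the $\beta'_m$ are positive. Now apply $v^{-1}$. Each
$v^{-1}\beta'_m$ is negative, whereas $v^{-1}\beta_l=-w^{-1}\beta_l$ is positive.
This is a contradiction.
\end{proof}

\subsection{Integrable modules and generalized minors}

For $\lm\in P_+$, let $V(\lm)$ be the irreducible module with highest weight
vector $u_\lm$. It is integrable. Hence, after extending scalars to any field of
characteristic zero, each $i\in I$ gives an action $\phi_i$ of $SL_2$ on it.
We use the operators
\[
X_i(a)=\phi_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
Y_i(c)=\phi_i\begin{pmatrix}c&0\\1&c^{-1}\end{pmatrix},\qquad
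\ovl s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Thus $X_i(a)=\exp(ae_i)$ and $Y_i(c)=\exp(c^{-1}f_i)\,c^{h_i}$. The $\ovl s_i$
satisfy the braid relations, so that $\ovl v$ is defined for $v\in W$.
The operator $\ovl s_i^{\,2}$ acts on vectors of weight $\gamma$ by
$(-1)^{\lan h_i,\gamma\ran}$.

The vector $u_{v\lm}=\ovl vu_\lm$ depends only on $v\lm$ and spans its weight
space. Suppose $s_iv>v$, and put $n=\lan h_i,v\lm\ran\geq0$. Then $v\lm-r\al_i$
is a weight only for $0\leq r\leq n$, and
\begin{equation}\label{string}
f_i^{(n)}u_{v\lm}=u_{s_iv\lm},\qquad e_i^{(n)}u_{s_iv\lm}=u_{v\lm},
\end{equation}
where $e_i^{(n)}=e_i^n/n!$ and $f_i^{(n)}=f_i^n/n!$. For a product $g$ of the
above operators, the \emph{generalized minor} $\Delta_{v\lm,v'\lm}(g)$ is the
coefficient of $u_{v\lm}$ in the weight decomposition of $gu_{v'\lm}$.

\section{Crystals}

All crystals below are crystals for the Langlands dual $\g^\vee$, in the sense of
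\cite{K1}. As $A$ is arbitrary, this is no restriction. Thus weights lie in
$P^*$, the operator $\tf_i$ lowers the weight by $h_i$, and
$\vp_i=\vep_i+\wt_i$, where $\wt_i(b)=\lan\wt(b),\al_i\ran$.

\subsection{Tensor products and cellular crystals}

On a tensor product, weights add and
\[
\vep_i(b_1\ot b_2)=\max\bigl(\vep_i(b_1),\ \vep_i(b_2)-\wt_i(b_1)\bigr).
\]
The operator $\te_i$ (resp.\ $\tf_i$) acts on $b_1$ if $\vp_i(b_1)\geq\vep_i(b_2)$
(resp.\ $\vp_i(b_1)>\vep_i(b_2)$), and on $b_2$ otherwise. Iterating, we get for
$n\geq0$
\begin{equation}\label{power}
\te_i^{\,n}(b_1\ot b_2)=\te_i^{\,n-m}b_1\ot\te_i^{\,m}b_2,\qquad
m=\min\bigl(n,[\vep_i(b_2)-\vp_i(b_1)]_+\bigr),
\end{equation}
where $m=0$ if $\vep_i(b_2)=-\infty$.

The crystal $B_i=\{(n)_i\mid n\in\Z\}$ has $\wt((n)_i)=nh_i$, $\vep_i((n)_i)=-n$
and $\te_i(n)_i=(n+1)_i$, while $\vep_j=-\infty$ for $j\ne i$. For a word
$\bi=i_1\cdots i_k$ we identify $B_\bi=B_{i_1}\ot\cdots\ot B_{i_k}$ with $\Z^k$ by
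\[
x=(x_1,\dots,x_k)\longleftrightarrow(-x_1)_{i_1}\ot\cdots\ot(-x_k)_{i_k},
\]
and we write $\bo=(0,\dots,0)$. For the empty word, $B_\emptyset=\{\bo\}$ has
weight $0$ and all $\vep_j=-\infty$. When $\bi$ is reduced, $B_\bi$ is called a
\emph{cellular crystal}. Put
\[
\sigma_l(x)=x_l+\sum_{m<l}\ba_{i_m,i_l}x_m .
\]
If $i$ occurs in $\bi$, then $\vep_i(x)=\max\{\sigma_l(x)\mid i_l=i\}$.
The operator $\te_i$ subtracts $1$ at the first position where this maximum is
attained, and $\tf_i$ adds $1$ at the last such position. They are mutually
inverse bijections of $B_\bi$.

\subsection{The map $\pi$ and translations}\label{sub-pi}

Let $k\geq1$. Write $i=i_1$, $\bi'=i_2\cdots i_k$ and $x=(x_1,x')$ with
$x'\in B_{\bi'}$.

\begin{df}
Define $\pi\colon B_\bi\to B_{\bi'}$ by
\[
\pi(x)=\te_i^{\,d(x)}x',\qquad d(x)=[x_1+\vep_i(x')]_+ .
\]
For $1\leq l\leq k$ we have $\pi^{l-1}x\in B_{i_l\cdots i_k}$, and we set
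\[
\zeta_l(x)=\text{the first coordinate of }\pi^{l-1}x,\qquad
\tau_l(x)=\vp_{i_l}(\pi^{l-1}x).
\]
\end{df}

Note that $\pi(\bo)=\bo$, so that $\zeta_l(\bo)=0$.

\begin{lem}\label{strip}
We have $\vep_i(x)=x_1+d(x)$ and $\vp_i(x)=-x_1+\wt_i(x')+d(x)$.
If $x_1\geq0$, and $b$ is an element of any crystal with $\vp_i(b)\leq0$, then
\[
\te_i^{\,\vep_i(x)}(b\ot x)=b\ot(0,\pi x).
\]
\end{lem}

\begin{proof}
The first two formulas follow from $\vep_i(x)=\max(x_1,\vep_i(x')+2x_1)$ and
$\wt_i(x)=-2x_1+\wt_i(x')$. Let $x_1\geq0$. By \eqref{power}, all the
$\vep_i(x)=x_1+d(x)$ operators act on the factor $x$. By \eqref{power} for
$x=(-x_1)_i\ot x'$, exactly $d(x)$ of them act on $x'$, and the other $x_1$ act
on $(-x_1)_i$.
\end{proof}

For $\mu\in P^*$ put
\[
H_\mu=H^\bi_\mu=(\lan\mu,\beta_1\ran,\dots,\lan\mu,\beta_k\ran)\in\Z^k .
\]
In finite type these are the translations of \cite[Sect.8.1]{KN}, where the
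commutation in (i) below was proved.

\begin{lem}\label{shift}
Let $x\in B_\bi$ and $\mu\in P^*$.
\begin{enumerate}
\item If $j$ occurs in $\bi$, then $x\mapsto x+H_\mu$ commutes with $\te_j$ and
$\tf_j$, and $\vep_j(x+H_\mu)=\vep_j(x)+\lan\mu,\al_j\ran$.
\item Replacing $x$ by $x+H_\mu$ adds $\lan\mu,\beta_l\ran$ both to $\zeta_l(x)$
and to $\vep_{i_l}(\pi^{l-1}x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing $w_{\leq m}\al_{i_l}-w_{\leq m-1}\al_{i_l}=-\ba_{i_m,i_l}\beta_m$ over
$m<l$, we get $\beta_l+\sum_{m<l}\ba_{i_m,i_l}\beta_m=\al_{i_l}$. Hence
$\sigma_l(H_\mu)=\lan\mu,\al_{i_l}\ran$. This depends only on the letter $i_l$,
which proves (i).

We have $H^\bi_\mu=(\lan\mu,\al_i\ran,H^{\bi'}_{s_i\mu})$ and
$\lan s_i\mu,\al_i\ran=-\lan\mu,\al_i\ran$. So (i) for $\bi'$ gives
$d(x+H_\mu)=d(x)$; both sides are $0$ if $i$ does not occur in $\bi'$. Therefore
$\pi(x+H^\bi_\mu)=\pi x+H^{\bi'}_{s_i\mu}$. By iteration,
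$\pi^{l-1}(x+H_\mu)=\pi^{l-1}x+H^{i_l\cdots i_k}_{\mu'}$ with
$\mu'=w_{\leq l-1}^{-1}\mu$. Since $\lan\mu',\al_{i_l}\ran=\lan\mu,\beta_l\ran$,
we obtain (ii).
\end{proof}

\subsection{Kashiwara embedding and Demazure crystals}

We use the following properties of $B(\infty)$. They are due to Kashiwara for
symmetrizable $A$. Joseph obtained them for all $A$ from Littelmann's path model.

\begin{thm}[\cite{K1}, {\cite[2.5]{J1}}]\label{embed}
The crystal $B(\infty)$ is generated under the $\tf_i$ by an element $u_\infty$
with $\wt(u_\infty)=0$ and $\vep_i(u_\infty)=0$ for all $i$. One has
$\tf_ib\ne0$ and $\vep_i(b)\in\Z_{\geq0}$ for all $b$ and $i$. For each $i$ there
is a strict embedding $\Psi_i\colon B(\infty)\hookrightarrow B(\infty)\ot B_i$
with $\Psi_i(u_\infty)=u_\infty\ot(0)_i$.
\end{thm}

If $\Psi_j(b)=b'\ot(-m)_j$, one puts $\vep_j^*(b)=m$. For a reduced word $\bi$ of
$w$, the \emph{Demazure crystal} is
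\[
B_w(\infty)=\{\tf_{i_1}^{\,n_1}\cdots\tf_{i_k}^{\,n_k}u_\infty\mid
n_1,\dots,n_k\geq0\}.
\]
It depends only on $w$ (\cite{K1,J1}). For any word $\bi$, define the strict
embedding $\Psi_\bi\colon B(\infty)\hookrightarrow B(\infty)\ot B_\bi$ by
$\Psi_\emptyset(b)=b\ot\bo$ and
$\Psi_\bi=(\Psi_{i_1}\ot\mathrm{id})\circ\Psi_{\bi'}$. Set
\[
\Sigma_\bi=\{x\in B_\bi\mid u_\infty\ot x\in\mathrm{Im}\,\Psi_\bi\},\qquad
b(x)=\Psi_\bi^{-1}(u_\infty\ot x)\quad(x\in\Sigma_\bi).
\]

\begin{pro}\label{test}
Let $\bi$ be a reduced word of $w$.
\begin{enumerate}
\item $\Sigma_\bi=\{x\in B_\bi\mid\zeta_l(x)\geq0\text{ for }1\leq l\leq k\}$.
\item $\Psi_\bi(B_w(\infty))=u_\infty\ot\Sigma_\bi$.
\item For $x\in\Sigma_\bi$ and $j\in I$, we have
$\vep_j^*(b(x))=\max\bigl(\{0\}\cup\{-\tau_l(x)\mid i_l=j\}\bigr)$.
\end{enumerate}
\end{pro}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Put $i=i_1$.

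(i) The image of $\Psi_\bi$ is generated from $u_\infty\ot\bo$ by the $\tf_j$,
so the elements of $\Sigma_\bi$ have non-negative coordinates. Since $\Psi_i$ is
injective, $(0,y)\in\Sigma_\bi$ if and only if $y\in\Sigma_{\bi'}$, and in that
case $b(0,y)=b(y)$. If $x_1\geq0$, Lemma \ref{strip} gives
$\te_i^{\,\vep_i(x)}(u_\infty\ot x)=u_\infty\ot(0,\pi x)$. As $\Psi_\bi$ is
strict, we conclude that $x\in\Sigma_\bi$ if and only if $x_1\geq0$ and
$\pi x\in\Sigma_{\bi'}$. This proves (i), and it also shows that
\begin{equation}\label{bx}
b(x)=\tf_i^{\,\vep_i(x)}b(\pi x)\qquad(x\in\Sigma_\bi).
\end{equation}

(ii) By \eqref{bx} and induction, $b(\Sigma_\bi)\subset B_w(\infty)$.
For $x\in\Sigma_\bi$ we have $\vep_i(x)\geq x_1\geq0=\vp_i(u_\infty)$, and hence
\begin{equation}\label{phix}
\tf_i(u_\infty\ot x)=u_\infty\ot\tf_ix,\qquad\vp_i(b(x))=\vp_i(x).
\end{equation}
So $b(\Sigma_\bi)$ is stable under $\tf_i$. It contains
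$b(\Sigma_{\bi'})=B_{s_iw}(\infty)$, and therefore it contains $B_w(\infty)$.

(iii) Let $\Psi_j(b)=b'\ot(-m)_j$. For $i\ne j$ the operator $\tf_i$ acts on
$b'$, so that $\vep_j^*(\tf_ib)=\vep_j^*(b)$. When $\tf_j$ is applied repeatedly,
it acts on $b'$ the first $r=[\vp_j(b')-m]_+$ times, and on the second factor
afterwards. Moreover $\vp_j(b)=\max(\vp_j(b')-2m,-m)=r-m$. Hence for $n\geq0$
\[
\vep_j^*(\tf_j^{\,n}b)=m+[n-r]_+
=\max\bigl(\vep_j^*(b),\,-\vp_j(\tf_j^{\,n}b)\bigr).
\]
By \eqref{bx} and \eqref{phix}, $\vep_j^*(b(x))$ is thus equal to
$\vep_j^*(b(\pi x))$ if $i\ne j$, and to $\max(\vep_j^*(b(\pi x)),-\tau_1(x))$
if $i=j$. The claim follows by induction.
\end{proof}

\section{Geometric lifting of the map $\pi$}

\subsection{Tropicalization}

Let $K=\Q(c_1,\dots,c_k)$ and $x\in\Z^k$. For $F\in K$, let $\nu_x(F)$ be the
order at $\epsilon=0$ of $F(\epsilon^{x_1}c_1,\dots,\epsilon^{x_k}c_k)$, with
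$\nu_x(0)=+\infty$. This is a valuation on $K$. The \emph{tropicalization} of $F$
is the function $\widetilde F(x)=\nu_x(F)$. It satisfies
$\widetilde F(px)=p\widetilde F(x)$ for positive integers $p$. For a Laurent
polynomial $F=\sum_d\kappa_dc^d$ we have
\begin{equation}\label{newton}
\widetilde F(x)=\min\{d_1x_1+\cdots+d_kx_k\mid\kappa_d\ne0\},
\end{equation}
whatever the signs of the $\kappa_d$ are.

Let $K_+$ be the set of quotients of non-zero polynomials with non-negative
coefficients. It is closed under sums, products and quotients. For $F,G\in K_+$
we have $\nu_x(F+G)=\min(\nu_x(F),\nu_x(G))$, and
\begin{equation}\label{limit}
\lim_{\epsilon\to+0}\epsilon^{-\widetilde F(x)}
F(\epsilon^{x_1},\dots,\epsilon^{x_k})\in\R_{>0}.
\end{equation}

\subsection{A factorization}

For a word $\bi=i_1\cdots i_k$ set
\[
Y_\bi(c)=Y_{i_1}(c_1)\cdots Y_{i_k}(c_k),\qquad
Z_\bi(z)=X_{i_1}(z_1)\ovl s_{i_1}\cdots X_{i_k}(z_k)\ovl s_{i_k}.
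\]
For reduced $\bi$, the map $Y_\bi$ is the positive chart of the geometric crystal
on a Schubert cell (\cite{N1}), and $z_1,\dots,z_k$ are the Bott-Samelson
coordinates. We have
\begin{align}
Y_i(c)&=X_i(c)\,\ovl s_i\,X_i(c^{-1}),\label{r1}\\
X_i(a)Y_i(c)&=Y_i(c+a)\,X_i\Bigl(\frac{a}{c(c+a)}\Bigr),\label{r2}\\
X_i(a)Y_j(c)&=Y_j(c)\,X_i(ac^{-\ba_{ji}})\qquad(j\ne i).\label{r3}
\end{align}
The first two are identities in $SL_2$, and the third follows from $[e_i,f_j]=0$.

\begin{lem}\label{push}
Let $\bj$ be a word of length $r$, and let $a\in K_+$ and $b\in K_+^r$.
Moving $X_i$ to the right by \eqref{r2} and \eqref{r3} gives
\[
X_i(a)Y_\bj(b)=Y_\bj(b')X_i(a')\qquad(a'\in K_+,\ b'\in K_+^r).
\]
For $\nu=\nu_x$, put $p=\nu(a)$, $y=(\nu(b_1),\dots,\nu(b_r))\in B_\bj$ and
$d=[\vep_i(y)-p]_+$. Then
\[
\nu(b')=\te_i^{\,d}y,\qquad\nu(a')=p+\wt_i(y)+d .
\]
\end{lem}

\begin{proof}
The relations involve no subtraction, so $a'$ and the $b'_l$ lie in $K_+$.
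The case $r=0$ is trivial. Let $r=1$. If $\bj=i$, then \eqref{r2} gives
$\nu(b')=\min(y,p)=y-d$ and $\nu(a')=p-2y+d$. If $\bj=j\ne i$, then $d=0$, and
\eqref{r3} gives $\nu(b')=y$ and $\nu(a')=p-\ba_{ji}y$. Both agree with the claim.

For $r>1$, cut $\bj$ into two shorter words and write $y=y^1\ot y^2$. Put
$M_1=\vep_i(y^1)$ and $M_2=\vep_i(y^2)-\wt_i(y^1)$, so that
$\vep_i(y)=\max(M_1,M_2)$. By induction, after passing the first word the
argument of $X_i$ has valuation $\max(p,M_1)+\wt_i(y^1)$. Using induction again,
we get
\[
\nu(b')=\te_i^{\,d_1}y^1\ot\te_i^{\,d_2}y^2,\qquad
\nu(a')=p+\wt_i(y)+d_1+d_2,
\]
with $d_1=[M_1-p]_+$ and $d_2=[M_2-\max(p,M_1)]_+$. Here
$d_1+d_2=\max(p,M_1,M_2)-p=d$. If $p\leq M_1$, then $d_2=[M_2-M_1]_+\leq d$.
If $p>M_1$, then $d_2=d\leq[M_2-M_1]_+$. In both cases
$d_2=\min(d,[M_2-M_1]_+)$, where the bracket is read as $0$ if $M_2=-\infty$.
Since $M_2-M_1=\vep_i(y^2)-\vp_i(y^1)$, formula \eqref{power} shows that
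$\nu(b')=\te_i^{\,d}y$.
\end{proof}

\begin{pro}\label{factor}
There are $z_l,t_l\in K_+$ $(1\leq l\leq k)$ such that
\begin{equation}\label{YZ}
Y_\bi(c)=Z_\bi(z)\,X_{i_k}(t_k)\cdots X_{i_1}(t_1),\qquad
\widetilde z_l=\zeta_l,\qquad\widetilde t_l=\tau_l .
\end{equation}
The functions $z_1,\dots,z_l$ coincide with those attached to the word
$i_1\cdots i_l$.
\end{pro}

\begin{proof}
Let $b\in K_+^k$, $\nu=\nu_x$, $y=\nu(b)$ and $i=i_1$. By \eqref{r1} and
Lemma \ref{push} with $a=b_1^{-1}$, we have
\[
Y_\bi(b)=X_i(b_1)\,\ovl s_i\,Y_{\bi'}(b')\,X_i(a').
\]
Here $p=-y_1$, so that $d=d(y)$. Hence $\nu(b')=\pi y$, and $\nu(a')=\vp_i(y)$ by
Lemma \ref{strip}. Start with $b=c$, for which $y=x$, put $z_1=b_1$ and $t_1=a'$,
and repeat the process with $Y_{\bi'}(b')$. This gives \eqref{YZ}. The last
assertion holds because every $X_i$ is moved from left to right.
\end{proof}

\section{Half potentials and Demazure crystals}

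In this section $\bi$ is a reduced word of $w$, and $z_l$, $t_l$ are as in
Proposition \ref{factor}.

\subsection{Generalized minors and the half potential $\Phi_w$}

\begin{lem}\label{BS}
Let $\lm\in P_+$, and let $q=(q_1,\dots,q_k)$ be arbitrary scalars.
\begin{enumerate}
\item For $u\in V(\lm)$, the coefficient of $u_{w\lm}$ in $Z_\bi(q)u$ equals the
coefficient of $u_\lm$ in $u$.
\item Let $v=s_{\beta_l}w$ and $n=\lan h_{i_l},s_{i_{l+1}}\cdots s_{i_k}\lm\ran$.
Assume that $l\in R(\bi)$, or that $q_m=0$ for all $m\ne l$. Then the component
of weight $v\lm$ of $Z_\bi(q)u_\lm$ is
\[
q_l^{\,n}\ \ovl s_{i_1}\cdots\ovl s_{i_{l-1}}
\ovl s_{i_{l+1}}\cdots\ovl s_{i_k}u_\lm .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The operator $E_m=\ovl w_{\leq m-1}\,e_{i_m}\ovl w_{\leq m-1}^{\,-1}$ is locally
nilpotent and raises weights by $\beta_m$. We have
\[
Z_\bi(q)=\exp(q_1E_1)\cdots\exp(q_kE_k)\,\ovl w .
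\]
If $u$ has weight $\gamma$, the terms of $Z_\bi(q)u$ have weights
$w\gamma+\sum r_m\beta_m$ with $r_m\geq0$. Since $\gamma\leq\lm$ and
$w^{-1}\beta_m<0$, such a weight equals $w\lm$ only if $\gamma=\lm$ and all
$r_m=0$. This proves (i).

In (ii) we have $v\lm=w\lm+n\beta_l$. Under either assumption, the only term of
this weight is $q_l^{\,n}E_l^n\,\ovl wu_\lm/n!$; in the first case this follows
from Lemma \ref{extreme}. Put $\gamma=s_{i_{l+1}}\cdots s_{i_k}\lm$. By
\eqref{string}, this term equals
$q_l^{\,n}\ovl w_{\leq l-1}e_{i_l}^{(n)}u_{s_{i_l}\gamma}
=q_l^{\,n}\ovl w_{\leq l-1}u_\gamma$.
\end{proof}

For $v\lessdot w$, let $h_{v,w}$ be the positive coroot of the reflection
$w^{-1}v$. If $v=s_{\beta_l}w$, then $h_{v,w}=s_{i_k}\cdots s_{i_{l+1}}h_{i_l}$.
This coroot takes the value $1$ on $s_{i_k}\cdots s_{i_{l+1}}\Lm_{i_l}$, and
every weight is a difference of two dominant weights. So the following choice is
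possible.

\begin{df}
For each $v\lessdot w$ choose $\lm,\lm'\in P_+$ with
$\lan h_{v,w},\lm-\lm'\ran=1$. Put
\[
\chi_{v,w}=\frac{\Delta_{v\lm,\lm}}{\Delta_{v\lm',\lm'}},\qquad
\Phi_w=\sum_{v\lessdot w}\chi_{v,w},\qquad
\Phi_{w,\bi}(c)=\Phi_w(Y_\bi(c)).
\]
We call $\Phi_w$ the \emph{half potential} of $w$.
\end{df}

\begin{pro}\label{sumz}
For $l\in R(\bi)$ and $v=s_{\beta_l}w$, we have $\chi_{v,w}(Y_\bi(c))=z_l$,
whatever the choice of $\lm$ and $\lm'$. Consequently
\[
\Phi_{w,\bi}=\sum_{l\in R(\bi)}z_l,\qquad
\widetilde\Phi_{w,\bi}=\min_{l\in R(\bi)}\zeta_l .
\]
\end{pro}

\begin{proof}
By \eqref{YZ} we have $Y_\bi(c)u_\lm=Z_\bi(z)u_\lm$. The shortened word is a
reduced word of $v$, so Lemma \ref{BS}(ii) gives
$\Delta_{v\lm,\lm}(Y_\bi(c))=z_l^{\lan h_{v,w},\lm\ran}$ for all $\lm\in P_+$.
The last formula follows since $z_l\in K_+$.
\end{proof}

\begin{rem}
(i) Let $W$ be finite and $w=w_0$. The elements covered by $w_0$ are the
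$w_0s_j$, and we may take $\lm=\Lm_j$ and $\lm'=0$. On the cell, where
$\Delta_{w_0\Lm_j,\Lm_j}=1$, the function $\Phi_{w_0}$ is then
$\Phi^{(-)}=\Phi^{(+)}\circ\eta$ in the notation of \cite[Sect.5.2]{KN}.
The anti-automorphism $\eta$ sends $Y_\bi(c)$ to
$\Theta^-_{i_k\cdots i_1}(c_k,\dots,c_1)$. So $\Phi_{w_0,\bi}$ is the upper half
potential of \cite{KN}, with the variables listed in the order of the tensor
factors.

(ii) For $i=i_1$ we have $X_i(a)Z_\bi(z)=Z_\bi(z_1+a,z_2,\dots,z_k)$ and
$1\in R(\bi)$. So $\Phi_w(X_i(a)gX_i(a'))=\Phi_w(g)+a$ for $g=Y_\bi(c)$. The
geometric crystal operator $e_i^\xi$, transported by $\eta$, has this form with
$a=(\xi^{-1}-1)\vep_i(g)$. Thus the half potential identity
\[
\Phi_w(e_i^\xi g)=\Phi_w(g)+(\xi^{-1}-1)\vep_i(g)
\]
of \cite{KN} holds whenever $s_iw<w$. One cannot ask for it for all $i$. Indeed,
for $\bi=12$ in type $A_2$, the operator $e_i^\xi$ divides $c_i$ by $\xi$, while
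$\vep_1=c_1$ and $\vep_2=c_2/c_1$, and no function satisfies both identities.
\end{rem}

\subsection{Tropicalization of $\Phi_w$ and the crystal $B_w(\infty)$}

Here is our first main theorem.

\begin{thm}\label{main1}
Let $A$ be any generalized Cartan matrix, let $w\in W$, and let $\bi$ be any
reduced word of $w$. Then
\[
\Psi_\bi(B_w(\infty))
=u_\infty\ot\{x\in B_\bi\mid\widetilde\Phi_{w,\bi}(x)\geq0\}.
\]
If any one summand $\chi_{v,w}$ is omitted from $\Phi_w$, the right-hand side
becomes strictly larger.
\end{thm}

By Propositions \ref{test} and \ref{sumz}, the point is that the inequalities
$\zeta_l\geq0$ for $l\in R(\bi)$ imply all the others. We need two lemmas. The
first is a familiar fact of total positivity in finite type.

\begin{lem}\label{nonneg}
For $c\in\R_{>0}^k$, $v\in W$ and $\lm\in P_+$, we have
$\Delta_{v\lm,\lm}(Y_\bi(c))\geq0$.
\end{lem}

\begin{proof}
For $v=1$ the minor equals $\prod_lc_l^{\lan h_{i_l},\lm\ran}$. Assume the claim
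for $v$ and all $c$, and let $s_jv>v$ and $n=\lan h_j,v\lm\ran$. For $a>0$, the
relations \eqref{r2} and \eqref{r3} give $X_j(a)Y_\bi(c)u_\lm=Y_\bi(c')u_\lm$ with
$c'\in\R_{>0}^k$. Hence $\Delta_{v\lm,\lm}(X_j(a)Y_\bi(c))\geq0$ for all $a>0$.
This is a polynomial in $a$ of degree at most $n$, since $v\lm-r\al_j$ is not a
weight for $r>n$. So its coefficient of $a^n$ is non-negative. By \eqref{string},
this coefficient is $\Delta_{s_jv\lm,\lm}(Y_\bi(c))$.
\end{proof}

\begin{lem}\label{wall}
Suppose that some $y\in B_\bi$ satisfies $\zeta_l(y)=0$ and $\zeta_m(y)>0$ for
all $m\ne l$. Then $l\in R(\bi)$.
\end{lem}

\begin{proof}
We use induction on $l$. Clearly $1\in R(\bi)$. Let $l>1$ and $i=i_1$. The element
$\pi y\in B_{\bi'}$ satisfies the hypothesis with $l-1$ in place of $l$. Hence
$i_2\cdots i_{l-1}i_{l+1}\cdots i_k$ is a reduced word, say of $v'$. Put
$v=s_iv'=s_{\beta_l}w$, and suppose that $l\notin R(\bi)$. Then $v<v'$, so that
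$\ovl{v'}=\ovl s_i\ovl v$. Therefore
\begin{equation}\label{sign}
\ovl s_{i_1}\cdots\ovl s_{i_{l-1}}\ovl s_{i_{l+1}}\cdots\ovl s_{i_k}u_\lm
=\ovl s_i^{\,2}u_{v\lm}=(-1)^{\lan h_i,v\lm\ran}u_{v\lm}.
\end{equation}
The homomorphism $P\to\Z$, $\lm\mapsto\lan h_i,v\lm\ran$, is surjective, and $P_+$
generates $P$. So we can fix $\lm\in P_+$ for which the sign in \eqref{sign}
is $-1$.

Now put $c=(\epsilon^{y_1},\dots,\epsilon^{y_k})$ and let $\epsilon\to+0$. By
\eqref{limit} and $\widetilde z_m=\zeta_m$, we have $z_m\to0$ for $m\ne l$, and
$z_l\to a$ for some $a>0$. The minor
$\Delta_{v\lm,\lm}(Y_\bi(c))=\Delta_{v\lm,\lm}(Z_\bi(z))$ is a polynomial in $z$.
By Lemma \ref{BS}(ii) and \eqref{sign}, it tends to $-a^n<0$, with $n$ as in that
lemma. This contradicts Lemma \ref{nonneg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The inclusion $\subset$ follows from Propositions \ref{test} and \ref{sumz}.
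For the converse, let $\zeta_l(x)\geq0$ for all $l\in R(\bi)$. We must show that
$L=\{l\mid\zeta_l(x)<0\}$ is empty. Suppose that it is not.

For distinct $l,m\in L$, the vector $\zeta_l(x)\beta_m-\zeta_m(x)\beta_l$ is
non-zero, because $\beta_l$ and $\beta_m$ are not proportional. Choose a strictly
dominant $\mu\in P^*$ which vanishes on none of these finitely many vectors. Then
the numbers $\zeta_m(x)/\lan\mu,\beta_m\ran$ $(1\leq m\leq k)$ attain their
minimum at exactly one index $l$, and $l\in L$. Put
\[
p=\lan\mu,\beta_l\ran>0,\qquad q=-\zeta_l(x)>0,\qquad y=px+H_{q\mu}.
\]
By Lemma \ref{shift}(ii) and the homogeneity of $\zeta_m=\widetilde z_m$,
\[
\zeta_m(y)=p\,\zeta_m(x)+q\lan\mu,\beta_m\ran .
\]
This is zero for $m=l$ and positive for $m\ne l$. Lemma \ref{wall} gives
$l\in R(\bi)$, which contradicts $\zeta_l(x)<0$.

For the last assertion, let $l\in R(\bi)$. By Lemma \ref{extreme}, $\beta_l$ is
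not in the cone spanned by the other $\beta_m$. By Farkas' lemma there is
$\mu\in P^*$ with $\lan\mu,\beta_l\ran<0\leq\lan\mu,\beta_m\ran$ for all $m\ne l$.
Since $\zeta_m(H_\mu)=\lan\mu,\beta_m\ran$, the point $H_\mu$ satisfies all the
inequalities except the $l$-th, and it is not in $\Sigma_\bi$.
\end{proof}

\section{Trails and polyhedral realizations}

\subsection{Explicit forms of $\Phi_w$ and $\vep_j^*$}

The following is the notion of trail from \cite{BZ}, written for highest weight
modules.

\begin{df}
Let $\bi$ be a reduced word of $w$, and let $j\in I$. A \emph{trail} is a sequence
$n=(n_1,\dots,n_k)\in\Z_{\geq0}^k$ such that
$f_{i_1}^{n_1}\cdots f_{i_k}^{n_k}u_{s_j\Lm_j}$ is a non-zero multiple of
$u_{w\Lm_j}$ in $V(\Lm_j)$. The trails form a finite, possibly empty, set
$\Tr_j(\bi)$. For $n\in\Tr_j(\bi)$ put
\[
d_l(n)=\lan h_{i_l},s_j\Lm_j\ran-n_l-\sum_{m>l}\ba_{i_l,i_m}n_m,\qquad
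L_n(x)=\sum_{l=1}^kd_l(n)x_l .
\]
\end{df}

\begin{thm}\label{main2}
Let $A$ be any generalized Cartan matrix and $\bi$ any reduced word of $w\in W$.
\begin{enumerate}
\item $\Phi_{w,\bi}$ is a Laurent polynomial. The set
$\Sigma_\bi\cong B_w(\infty)$ consists of the $x\in\Z^k$ such that
\[
x_l\geq0,\qquad L_n(x_1,\dots,x_{l-1})\geq0\quad
\text{for all }n\in\Tr_{i_l}(i_1\cdots i_{l-1})
\]
hold for every $l\in R(\bi)$.
\item For $x\in\Sigma_\bi$ and $j\in I$,
\[
\vep_j^*(b(x))=\max\bigl(\{0\}\cup\{-L_n(x)\mid n\in\Tr_j(\bi)\}\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $D^\bi_j(c)=\Delta_{w\Lm_j,s_j\Lm_j}(Y_\bi(c))$. We compute it in two ways.

First we expand it, as in \cite[Theorem 5.8]{BZ}. A vector $u$ of weight $\gamma$
satisfies $Y_i(c)u=\sum_{r\geq0}c^{\lan h_i,\gamma\ran-r}f_i^{(r)}u$. Hence
\[
D^\bi_j=\sum_{n\in\Tr_j(\bi)}\kappa_n\,c_1^{d_1(n)}\cdots c_k^{d_k(n)},
\]
where $f_{i_1}^{(n_1)}\cdots f_{i_k}^{(n_k)}u_{s_j\Lm_j}=\kappa_nu_{w\Lm_j}$ and
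$\kappa_n\ne0$. The map $n\mapsto d(n)$ is injective, being triangular with
diagonal entries $-1$. So there is no cancellation, and \eqref{newton} gives
\begin{equation}\label{Dtrail}
\widetilde{D^\bi_j}(x)=\min\{L_n(x)\mid n\in\Tr_j(\bi)\}.
\end{equation}
Note that the signs of the $\kappa_n$ play no role.

Secondly, $X_i(t)u_{s_j\Lm_j}=u_{s_j\Lm_j}+\delta_{ij}\,t\,u_{\Lm_j}$. So
\eqref{YZ} and Lemma \ref{BS}(i) give
\begin{equation}\label{Dt}
D^\bi_j=\sum_{l:\,i_l=j}t_l,\qquad\Delta_{w\Lm_j,\Lm_j}(Y_\bi(c))=1 .
\end{equation}
Thus $\widetilde{D^\bi_j}=\min\{\tau_l\mid i_l=j\}$. Together with \eqref{Dtrail}
and Proposition \ref{test}(iii), this proves (ii).

For (i), fix $l$, and put $j=i_l$ and $\bj=i_1\cdots i_{l-1}$. Apply both sides of
\eqref{YZ} for the word $i_1\cdots i_l$ to $u_{\Lm_j}$. We get
\[
Y_\bj(c_1,\dots,c_{l-1})\,(c_lu_{\Lm_j}+u_{s_j\Lm_j})
=Z_\bj(z_1,\dots,z_{l-1})\,(z_lu_{\Lm_j}+u_{s_j\Lm_j}).
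\]
Take the coefficient of $u_{w_{\leq l-1}\Lm_j}$, using \eqref{Dt} on the left and
Lemma \ref{BS}(i) on the right. The result is $z_l=c_l+D^\bj_j$. By Proposition
\ref{sumz},
\begin{equation}\label{explicit}
\Phi_{w,\bi}=\sum_{l\in R(\bi)}
\Bigl(c_l+D^{\,i_1\cdots i_{l-1}}_{i_l}(c_1,\dots,c_{l-1})\Bigr).
\end{equation}
By \eqref{Dt}, each minor here is $0$ or lies in $K_+$. Now (i) follows from
Theorem \ref{main1} and \eqref{Dtrail}.
\end{proof}

\begin{ex}
Let $I=\{1,2,3\}$ and $\ba_{21}=-2$, and let all other off-diagonal entries be
$-1$. This matrix is not symmetrizable. For the reduced word $\bi=12132$ we have
$R(\bi)=\{1,3,4,5\}$, and
\[
\Tr_1(12)=\{(0,0)\},\qquad\Tr_3(121)=\emptyset,\qquad
\Tr_2(1213)=\{(1,0,0,0),(0,0,1,0)\}.
\]
Formula \eqref{explicit} reads
\[
\Phi_{w,\bi}=c_1+\Bigl(c_3+\frac{c_2^2}{c_1}\Bigr)+c_4
+\Bigl(c_5+\frac{c_3c_4}{c_2}+\frac{c_2c_4}{c_1}\Bigr).
\]
So $B_w(\infty)$ is given by $x_1,x_3,x_4,x_5\geq0$, $2x_2\geq x_1$,
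$x_3+x_4\geq x_2$ and $x_2+x_4\geq x_1$.
\end{ex}

\subsection{Polyhedral realizations for arbitrary sequences}

Let $\iota=\cdots j_2j_1$ be a sequence in which every index occurs infinitely
often. The image of the Kashiwara embedding
$\Psi_\iota\colon B(\infty)\to\Z^\infty$ of \cite{NZ} is the increasing union of
the sets $\Sigma_{j_N\cdots j_1}$. The words $j_N\cdots j_1$ need not be reduced,
but the next corollary describes these sets for every $\iota$.

We use the braid-type isomorphisms of \cite{N2}. For two reduced words of the same
element, they give an isomorphism of the cellular crystals which sends $\bo$ to
$\bo$. Each of them involves only a rank two submatrix of finite type, so they are
available for every $A$.

\begin{cor}\label{allwords}
Let $\bj$ be any word. Read it from right to left, and strike out a letter whenever
keeping it would make the retained word non-reduced. Let $\bi$ be the reduced word
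which remains. Then $\Sigma_\bj$ consists of the integer vectors which vanish at
the struck positions and whose other coordinates satisfy the inequalities of
Theorem {\rm\ref{main2}(i)} for $\bi$.
\end{cor}

\begin{proof}
We show that $\Psi_\bj$ is obtained from $\Psi_\bi$ by inserting zeros at the
struck positions. By induction on the length, it suffices to treat the case
$\bj=j\bi$, where $\bi$ is a reduced word of $w$ and $s_jw<w$.

Let $F\subset B_\bi$ be the set generated from $\bo$ by the $\tf_m$ $(m\in I)$.
Pass to a reduced word of $w$ which begins with $j$. There $\vep_j$ is at least the
first coordinate, so $\vep_j\geq0$ on $F$. By the tensor product rule, the map
$x\mapsto(0)_j\ot x$ on $F$ therefore preserves all $\vep_m$ and commutes with all
$\tf_m$. Hence the map $b'\ot x\mapsto b'\ot(0)_j\ot x$ on $B(\infty)\ot F$
commutes with all $\tf_m$. It sends $\Psi_\bi(u_\infty)$ to $\Psi_\bj(u_\infty)$,
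and so it sends $\Psi_\bi(b)$ to $\Psi_\bj(b)$ for every $b\in B(\infty)$.
\end{proof}

\section{Connectedness of cellular crystals}

\begin{lem}\label{tozero}
Let $x\in B_\bi$ satisfy $\zeta_l(x)\geq0$ for all $l$, and put
$a_l=\vep_{i_l}(\pi^{l-1}x)$. Then $a_l\geq0$ and
$\te_{i_k}^{\,a_k}\cdots\te_{i_1}^{\,a_1}x=\bo$.
\end{lem}

\begin{proof}
Lemma \ref{strip} gives $a_l\geq\zeta_l(x)\geq0$. The element
$\bo\in B_{i_1\cdots i_{l-1}}$ has $\vp_{i_l}(\bo)\in\{0,-\infty\}$. So, by the
same lemma, $\te_{i_l}^{\,a_l}$ sends $(0,\dots,0,\pi^{l-1}x)\in B_\bi$ to
$(0,\dots,0,0,\pi^lx)$. Apply this for $l=1,\dots,k$.
\end{proof}

\begin{thm}\label{main3}
Let $A$ be any generalized Cartan matrix and $\bi=i_1\cdots i_k$ any reduced word
with $k\geq1$. Then the crystal graph of $B_\bi$ is connected, and any two of its
vertices are joined by a path along at most $2k-1$ strings.

More precisely, for $x,y\in B_\bi$ there is $\mu\in P^*$ such that
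\begin{equation}\label{deep}
\lan\mu,\beta_l\ran\geq\max(-\zeta_l(x),-\zeta_l(y))\qquad(1\leq l\leq k).
\end{equation}
For any such $\mu$, the integers
\[
a_l=\vep_{i_l}(\pi^{l-1}x)+\lan\mu,\beta_l\ran,\qquad
b_l=\vep_{i_l}(\pi^{l-1}y)+\lan\mu,\beta_l\ran
\]
are non-negative, and
\[
y=\tf_{i_1}^{\,b_1}\cdots\tf_{i_k}^{\,b_k}\,
\te_{i_k}^{\,a_k}\cdots\te_{i_1}^{\,a_1}x .
\]
\end{thm}

\begin{proof}
Since $\bi$ is reduced, all the $\beta_l$ are positive roots. So a large multiple
of a strictly dominant element satisfies \eqref{deep}. By Lemma \ref{shift}(ii),
both $x+H_\mu$ and $y+H_\mu$ satisfy the hypothesis of Lemma \ref{tozero}, and the
exponents given by that lemma are $a_l$ and $b_l$ respectively. Translating back by
Lemma \ref{shift}(i), we obtain
\[
\te_{i_k}^{\,a_k}\cdots\te_{i_1}^{\,a_1}x=-H_\mu
=\te_{i_k}^{\,b_k}\cdots\te_{i_1}^{\,b_1}y .
\]
This gives the formula for $y$. Its two middle factors move along the same
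$i_k$-string, so at most $2k-1$ strings are used.
\end{proof}

\end{document}
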